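# Short Proofs for Pareto Domination in Priced Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pareto Domination Problem asks whether a multi-priced timed automaton has an accepting run that meets given upper bounds on its costs and lower bounds on its rewards. Fränzle, Shirmohammadi, Swaminathan and Worrell proved that the problem is undecidable, and that it is decidable for at most three observers. We give simpler proofs of both statements.

For undecidability, a single grid-shaped automaton replaces their system of arithmetic gadgets. The result holds for a fixed automaton with rates in $\{0,1\}$, with only the target varying. For three observers, one linear-programming argument treats all combinations of costs and rewards, and an elementary induction replaces the Grunewald–Segal theorem on quadratic Diophantine equations. We also recover their results on pure constraints and on the gap problem.

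## 1 Introduction

A *multi-priced timed automaton* (MPTA) is a timed automaton [1] with *observers*: variables that grow at a location-dependent rate and are never tested or reset. Larsen and Rasmussen [8] studied optimal reachability when all observers are of one kind. Fränzle, Shirmohammadi, Swaminathan and Worrell [3] allowed costs and rewards together and introduced the *Pareto Domination Problem*. Their main result is that this problem is undecidable, although it is decidable for at most three observers. We reprove both statements, as Theorems 4 and 11.

Section 4 proves undecidability, by reduction from Hilbert's tenth problem as in [3]. The proof in [3] stores the reciprocal of each unknown in a clock and preserves it with the wrapping edges of [6]. It builds gadgets for integer tests, decrements and quotients, and composes them into gadgets for initialisation, sums and products. Scoones, Shirmohammadi and Worrell [12, Proposition 3] give a short form of the reciprocal encoding for systems of bilinear constraints, without constructing an automaton.

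Our starting point is the two-location cycle of [3, Figure 1], which multiplies a dwell time by a number of laps. We arrange longer cycles of this kind in a grid, so that the time spent in location $(a,b)$ is a product $n_a\lambda_b$. The unknowns are the lap counts $n_a$ themselves, and the dwell times are made proportional to $(1,n_1,\dots,n_m)$. Each equation is then checked by its own observer. The locations, clocks and edges depend only on the number of unknowns.

Section 5 prepares the positive results. We use the *simplex automaton* of [3] and prove what we need about it, with digitization [7] in place of total unimodularity. Section 6 deduces PSPACE-completeness when the observers are all costs or all rewards.

Section 7 treats three observers. The proof in [3] analyses how a triangle can meet a box, separately for two costs and for two rewards. It finds a vertex in a specially constructed bounded region, so that a determinant becomes quadratic, and then invokes the theorem of Grunewald and Segal [5]. We keep the idea of fixing a vertex, but simply take the vertex of largest weight. The resulting quadratic constraint is an inequality, which can be decided by the short argument in Section 2.

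Section 8 treats the gap problem by a variant of the relaxation and rounding of [3]. Sections 6 and 8 are included for completeness and are not needed for the two main statements. No result of [3] is assumed.

## 2 Background

Write $\Delta_k$ for the set of non-negative real vectors with $k$ entries that sum to $1$.

**Diophantine equations.** The undecidability proof uses one external result.

**Theorem 1** (Davis, Putnam, Robinson, Matiyasevich; see [9]). *Every recursively enumerable set of positive integers is the set of first coordinates of the positive integer zeros of some polynomial with integer coefficients.*

Fix an undecidable such set $W$. As in [3], we put its equation in a normal form. Write it as $P_1=P_2$, where both sides are built from the variables and $1$ by addition and multiplication, and name each subterm by a new variable. The equation $U=UU$ defines the constant $1$, and $Y=ZU$ equates or copies variables. We obtain a finite system $\mathcal E$ in $X_1,\dots,X_m$, with equations of the forms
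$$X_i=X_j+X_k\quad(j\ne k)\qquad\text{and}\qquad X_i=X_jX_k,$$
such that $W$ is the set of values of $X_1$ in the positive integer solutions of $\mathcal E$.

**Semilinear sets.** A subset of $\mathbb Z^k$ is *semilinear* if it is a finite union of sets $\{v+\sum_a n_au_a:n\in\mathbb N^m\}$. These are, effectively, the sets definable in Presburger arithmetic [4]. By Parikh's theorem [10], the vectors that count the transitions on accepting paths of a finite automaton form an effectively semilinear set.

**Quadratic inequalities.** The next fact also follows from the work of Del Pia, Dey and Molinaro [2]. Our proof adapts their analysis of recession directions and Vavasis's observation that quadratic programs have rational optima [14]. It is short because we need no size bounds.

**Proposition 2.** *Given a semilinear set and an integer polynomial $f$ of degree at most two, one can decide whether $f\ge0$ at some point of the set.*

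*Proof.* After parametrising each component, we may assume that the set is $\mathbb N^m$. We use induction on $m$, the case $m=0$ being trivial. It suffices either to answer "yes", or to compute $N$ such that, if there is a solution, then there is one with some coordinate below $N$. In the latter case we try each such value for each variable and recurse.

Let $H(x)=x^\top Ax$ be the quadratic part of $f$, with $A$ symmetric. We first find a rational maximiser of $H$ on $\Delta_m$. For each non-empty $J\subseteq\{1,\dots,m\}$, use linear programming to find, if possible, a rational $x\in\Delta_m$ that vanishes outside $J$ and has all $(Ax)_i$, $i\in J$, equal. A maximiser $z$ with support $J$ satisfies these conditions by Lagrange's rule. Any other $x$ that satisfies them has $H(x)=z^\top Ax=x^\top Az=H(z)$. So the best point found is a maximiser. Let $\mu$ be the maximum.

If $\mu<0$, then $f(n)\le\mu|n|^2+C(|n|+1)$, where $|n|=\sum_i n_i$ and $C$ bounds the absolute values of the coefficients of $f$. This bounds all solutions.

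If $\mu\ge0$, scaling gives a non-zero $v\in\mathbb N^m$ with $H(v)\ge0$. The function $g(n)=f(n+v)-f(n)$ is affine, so we can test whether it is positive somewhere on $\mathbb N^m$. Moreover $g(n+v)=g(n)+2H(v)\ge g(n)$. Hence if $g(n)>0$ for some $n$, then $f(n+jv)\to\infty$ as $j\to\infty$, and we answer "yes". Otherwise, subtracting $v$ from a solution $n\ge v$ gives another solution. So if there is a solution, there is one with $n_i<v_i$ for some $i$. ∎

## 3 Multi-Priced Timed Automata and Pareto Domination

We use the model of [3]. An MPTA has finitely many locations, one of them initial and some accepting, and finitely many clocks and edges. Each edge resets a set of clocks and carries a guard, which is a conjunction of constraints $x\le c$ and $x\ge c$ with $c\in\mathbb N$. There are $d\ge1$ observers, whose rates in location $\ell$ form a vector $R(\ell)\in\mathbb N^d$.

A *run* is a path $\ell_0\xrightarrow{e_1}\cdots\xrightarrow{e_h}\ell_h$ from the initial location, with timestamps $0=t_0\le\dots\le t_h$ that satisfy all guards. Here the value of a clock at $e_i$ is $t_i-t_j$, where $e_j$ is the last earlier edge that resets it, and $j=0$ if there is none. The run is *accepting* if $\ell_h$ is accepting, and *integer-time* if all $t_i$ are integers. Its *value* is $\sum_{i=1}^h(t_i-t_{i-1})R(\ell_{i-1})$.

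Each observer is declared to be a *cost* or a *reward*. We write $\gamma\preccurlyeq\gamma'$, and say that $\gamma'$ *dominates* $\gamma$, if $\gamma'_i\le\gamma_i$ for every cost $i$ and $\gamma'_i\ge\gamma_i$ for every reward $i$. We write $\gamma\preccurlyeq_\varepsilon\gamma'$ if all these inequalities hold with slack at least $\varepsilon$.

The *Pareto Domination Problem* asks whether a given target $\gamma\in\mathbb Q_{\ge0}^d$ is *dominated*, that is, dominated by the value of some accepting run. An instance is *pure* if all observers are of one kind. In the *Gap Domination Problem* we are also given a rational $\varepsilon>0$. We must answer "yes" if some accepting run has a value $\gamma'$ with $\gamma\preccurlyeq_\varepsilon\gamma'$, and "no" if $\gamma$ is not dominated.

## 4 Undecidability of the Pareto Domination Problem

The *grid automaton* has clocks $x_0,\dots,x_m$ and locations $(a,b)$ for $0\le a,b\le m$. We call $a$ the row and $b$ the column. The initial location is $(0,0)$, and one further location $(m+1,0)$ is the only accepting one. Row $a$ has the edges
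$$(a,0)\to(a,1)\to\dots\to(a,m)\to(a+1,0),$$
and, if $a\ge1$, a return edge $(a,m)\to(a,0)$. Every edge leaving column $b$ resets $x_b$ and has guard $x_b=1$, except that the edges leaving $(0,0),\dots,(0,m-1)$ have no guard.

Call a passage through a row a *lap*. An accepting run makes $n_0=1$ lap in row $0$ and some number $n_a\ge1$ of laps in each row $a=1,\dots,m$.

**Proposition 3.** *For every accepting run there is $\lambda=(\lambda_0,\dots,\lambda_m)\in\Delta_{m+1}$ such that the total time spent in $(a,b)$ is $n_a\lambda_b$. Every choice of positive integers $n_1,\dots,n_m$ and of $\lambda\in\Delta_{m+1}$ occurs.*

*Proof.* Let $\lambda_b$ be the time spent in $(0,b)$. The only guard in row $0$ says that $\sum_b\lambda_b=1$. The other guards say precisely that each column is left one time unit after it was left in the previous lap. So the guards hold if and only if the first lap lasts one time unit and each later lap repeats its dwell times. ∎

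**Theorem 4.** *The Pareto Domination Problem is undecidable. This holds even for a fixed MPTA with rates in $\{0,1\}$, and hence for a fixed number of observers.*

*Proof.* Take the grid automaton for the $m$ unknowns of $\mathcal E$, and consider the equations
$$
\begin{aligned}
\lambda_i&=n_i\lambda_0 &&\text{for } i=1,\dots,m,\\
\lambda_i&=n_j\lambda_0+n_k\lambda_0 &&\text{for each equation } X_i=X_j+X_k \text{ of }\mathcal E,\\
\lambda_i&=n_j\lambda_k &&\text{for each equation } X_i=X_jX_k \text{ of }\mathcal E.
\end{aligned}
\tag{1}
$$
For $\lambda\in\Delta_{m+1}$, the first line says that $\lambda=(1,n_1,\dots,n_m)/(1+n_1+\dots+n_m)$. After division by $\lambda_0$, the other two lines then say that $(n_1,\dots,n_m)$ solves $\mathcal E$.

Each equation in (1) has the form $\lambda_i=\sum_{(a,b)\in I}n_a\lambda_b$, where $I$ is a set of one or two locations outside row $0$. Give it an observer with rate $1$ in the locations of $I$ and in all $(0,b)$ with $b\ne i$, and rate $0$ elsewhere. By Proposition 3, this observer ends at
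$$1-\lambda_i+\sum_{(a,b)\in I}n_a\lambda_b,$$
which equals $1$ exactly when the equation holds. Add a last observer with rate $1$ in row $1$ and rate $0$ elsewhere. It ends at $n_1$.

Thus $(1,\dots,1,w)$ is the value of an accepting run if and only if $w\in W$. Finally, take every observer twice, once as a cost and once as a reward, with the same target. Domination then means equality. ∎

The other refinement in [3] carries over by the argument given there. Instead of doubling the observers, declare them all costs and add their sum as a single reward, whose target is the sum of their targets. Domination again forces equality. So, with unrestricted rates, undecidability holds with exactly one reward, and symmetrically with exactly one cost.

## 5 The Simplex Automaton

Fix an MPTA. Let $S_k$ be the set of $d\times k$ matrices whose columns are the values of $k$ accepting integer-time runs along a common path. Permuting, deleting or repeating columns gives another matrix of this kind.

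**Proposition 5.** *The values of accepting runs are exactly the vectors $\Gamma\lambda$ with $k\ge1$, $\Gamma\in S_k$ and $\lambda\in\Delta_k$.*

*Proof.* Along a fixed path, the runs are defined by $t_0=0$ and inequalities $t_i\le t_j+c$ with $c\in\mathbb Z$. The value is linear in the timestamps. Hence every $\Gamma\lambda$ is the value of an accepting run.

Conversely, for $u\in[0,1)$ the rounding $t_i\mapsto\lfloor t_i+u\rfloor$ preserves all these constraints. This is the digitization of [7]. A given run has only finitely many roundings, and it is a convex combination of them because $\int_0^1\lfloor t_i+u\rfloor\,du=t_i$. ∎

Let $M$ exceed all constants in the guards. A state of the *simplex automaton* consists of a location $\ell$, a tuple of $k$ clock valuations with values in $\{0,\dots,M\}$, and a bit recording whether the last move was a tick. There are two kinds of move.

- A *tick* of copy $j$ increments all clocks in the $j$-th valuation, saturating at $M$. It adds $R(\ell)$ to column $j$ of an output matrix, which is initially zero.
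- An *edge move* follows an edge whose guard holds in all $k$ valuations, and applies its resets to all of them.

The automaton starts in the initial location with all clocks and the bit zero. It accepts in an accepting location with the bit zero. Its outputs on accepting paths are exactly the matrices in $S_k$. The output is linear in the transition counts, so Parikh's theorem gives the following.

**Proposition 6.** *The set $S_k$ is effectively semilinear.*

For domination, $d$ columns suffice.

**Proposition 7.** *A vector $\gamma\in\mathbb R^d$ is dominated if and only if $\gamma\preccurlyeq\Gamma\lambda$ for some $\Gamma\in S_d$ and $\lambda\in\Delta_d$. One can then arrange that either $\lambda$ has a zero entry, or $\lambda$ is the unique real solution of*
$$\textstyle\sum_j\lambda_j=1,\qquad(\Gamma\lambda)_i=\gamma_i\quad(i=1,\dots,d-1).$$

*Proof.* By Proposition 5, $\gamma$ is dominated if and only if such $\Gamma$ and $\lambda$ exist with some number $k$ of columns. Keep $\Gamma$, and consider the polytope of all $\lambda\in\Delta_k$ that meet the bounds on the first $d-1$ observers. Choose a vertex that optimises the last observer, so that $\gamma\preccurlyeq\Gamma\lambda$ still holds.

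The non-zero entries of a vertex are uniquely determined by $\sum_j\lambda_j=1$ and those of the $d-1$ bounds that are tight. So there are at most $d$ such entries, and if there are exactly $d$ then all $d-1$ bounds are tight. Delete the columns of weight zero. If fewer than $d$ remain, pad with repeated columns of weight zero. ∎

## 6 Pareto Domination with Pure Constraints

Let $N$ be the number of states of the simplex automaton for $k=d$, and let $C$ be $N$ times the largest rate. A state, and the number $C$, can be stored in polynomial space.

Guess an accepting path move by move and accumulate its output $\Gamma$, replacing entries that exceed $C$ by $\infty$. Call the result $\Gamma'$, so that $\Gamma'\ge\Gamma$. Accept if $\gamma\preccurlyeq\Gamma'\lambda$ for some $\lambda\in\Delta_d$, with the convention $\infty\cdot0=0$. Once the support of $\lambda$ is guessed, this test is a linear program of polynomial size. We check that it agrees with Proposition 7.

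Suppose that all observers are costs. Acceptance is sound because $\Gamma\le\Gamma'$. Conversely, deleting cycles from a witnessing path increases no entry and leaves fewer than $N$ moves. No entry then exceeds $C$, so the algorithm can accept.

Suppose that all observers are rewards. Every witness is accepted because $\Gamma'\ge\Gamma$. Conversely, an entry above $C$ was increased by more than $N$ moves, two of which leave the same state. So the path contains a cycle that increases this entry. Repeating such cycles makes all entries marked $\infty$ as large as we wish, and decreases no entry. This gives a witness.

Nondeterministic polynomial space equals PSPACE [11], and reachability in timed automata is PSPACE-hard [1]. We obtain:

**Theorem 8.** *For pure instances, the Pareto Domination Problem is PSPACE-complete.*

## 7 Pareto Domination with Three Observers

By adding observers with rate and target zero, we may assume $d=3$. By scaling the rates, we may assume $\gamma\in\mathbb N^3$. Put $B=\max_i\gamma_i$, and let $K$ be the orthant $\{v\in\mathbb R^3:0\preccurlyeq v\}$.

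We move the target to the origin. Let $T$ be the set of triples $(p,q,r)$ of integer vectors, with all entries at least $-B$, such that $\gamma+p$, $\gamma+q$, $\gamma+r$ are dominated by the respective columns of some matrix in $S_3$. By Proposition 6, $T$ is effectively Presburger definable. By Proposition 5, $\gamma$ is dominated whenever a convex combination of a triple in $T$ lies in $K$.

Consider the minors
$$D_p=q_1r_2-q_2r_1,\qquad D_q=r_1p_2-r_2p_1,\qquad D_r=p_1q_2-p_2q_1.$$
They form the cross product of the first two rows of the matrix $(p,q,r)$, and
$$D_p\,p+D_q\,q+D_r\,r=\bigl(0,0,\det(p,q,r)\bigr).\tag{2}$$

**Proposition 9.** *The target is dominated if and only if some $(p,q,r)\in T$ with $p\in[-B,2B]^3$ satisfies one of the following:*

*(a) the segment from $p$ to $q$ meets $K$;*

*(b) $D_p,D_q,D_r>0$ and $(0,0,\det(p,q,r))\in K$.*

*Proof.* Either condition puts a convex combination of $p,q,r$ in $K$; for (b), use (2).

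Conversely, take $\Gamma$ and $\lambda$ from Proposition 7, with the columns ordered so that $\lambda_1\ge\lambda_2\ge\lambda_3$. Subtracting $\gamma$ from each column gives $(p,q,r)\in T$ with $v=\lambda_1p+\lambda_2q+\lambda_3r\in K$. Since $\lambda_1\ge1/3$,
$$v_i\ \ge\ \lambda_1p_i-(1-\lambda_1)B\ \ge\ \lambda_1(p_i-2B).$$
So if $p_i>2B$, then $v_i>0$ and observer $i$ is a reward. Lower every such $p_i$ to $2B$. The triple stays in $T$, and the same inequality shows that $v$ stays in $K$. Rows in which $v_i$ was zero are unchanged.

If $\lambda_3=0$, then (a) holds. Otherwise, by Proposition 7, the first two rows of $(p,q,r)$ are linearly independent and orthogonal to $\lambda$. Hence $(D_p,D_q,D_r)=c\lambda$ with $c\ne0$. Exchanging $q$ and $r$, together with their weights, changes the sign of $c$, so we may assume $c>0$. Then (2) gives $(0,0,\det(p,q,r))=cv\in K$, and (b) holds. ∎

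There are finitely many choices of $p$. Once $p$ is fixed, $D_q$ and $D_r$ are linear, while $D_p$ and the determinant have degree at most two. The lower bound on the entries lets us remove the quadratic condition on $D_p$.

**Proposition 10.** *For fixed $p$, the set of integer vectors $(q,r)$ with entries at least $-B$ and $D_p,D_q,D_r>0$ is effectively Presburger definable.*

*Proof.* Assume the linear conditions $D_q,D_r>0$. If $q_i,r_i>0$ for some $i\in\{1,2\}$, then row $i$ of (2) gives $D_p\,p_i<0$. So in this case $D_p>0$ is equivalent to $p_i<0$.

Otherwise one of $q_1,r_1$ and one of $q_2,r_2$ lie in $[-B,0]$. Take a disjunction over these two variables and their values. In each disjunct, $D_p$ is either linear or of the form $\pm(xy-c)$, where $x,y$ are the two remaining variables and $c$ is a constant. The expression $xy-c$ is linear when $y=0$, and for each fixed $x$ with $|x|\le|c|$. In all other cases it has the sign of $xy$. So its sign is Presburger definable. ∎

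Now fix $p$. Condition (a) says that $p\in K$, or that $up+q\in K$ for some real $u\ge0$. Fourier–Motzkin elimination of $u$ gives linear inequalities in $q$, so the existence of a triple in $T$ satisfying (a) is a Presburger sentence. By Proposition 10, condition (b) asks whether the polynomial $\pm\det(p,q,r)$ is non-negative somewhere on a semilinear set, with sign $+$ if the third observer is a reward and $-$ otherwise. Proposition 2 decides this. We have proved:

**Theorem 11.** *For MPTA with at most three observers, the Pareto Domination Problem is decidable.*

## 8 The Gap Domination Problem

Write $S_d$ as a finite union of sets $\{V+\sum_an_aU_a:n\in\mathbb N^m\}$. The matrices $V$ and $U_a$ are non-negative. Choose an integer $N\ge1$ with $N\varepsilon\ge\gamma_i$ for all $i$. Answer "yes" exactly when, for one of these sets, there are $\lambda\in\Delta_d$ and *real* numbers $n_a\in\{0,\dots,N-1\}\cup[N,\infty)$ with
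$$\gamma\preccurlyeq_\varepsilon\Bigl(V+\sum_an_aU_a\Bigr)\lambda.\tag{3}$$
This is a sentence of the first-order theory of the reals, which is decidable [13].

If some accepting run dominates $\gamma$ with slack $\varepsilon$, then Proposition 7, applied to the shifted target, gives a solution of (3) with integer $n_a$.

Conversely, given a real solution, round each $n_a$ up. This multiplies it by at most $1+1/N$. No reward decreases, and each cost $i$ is at most $(1+1/N)(\gamma_i-\varepsilon)\le\gamma_i$. So $\gamma$ is dominated, by Proposition 7.

**Theorem 12.** *The Gap Domination Problem is decidable for any number of observers.*

## References

[1] R. Alur and D. Dill. A theory of timed automata. *Theoret. Comput. Sci.*, 126(2):183–235, 1994.

[2] A. Del Pia, S. S. Dey, and M. Molinaro. Mixed-integer quadratic programming is in NP. *Math. Program.*, 162:225–240, 2017. arXiv:1407.4798.

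[3] M. Fränzle, M. Shirmohammadi, M. Swaminathan, and J. Worrell. Costs and rewards in priced timed automata. In *ICALP*, volume 107 of *LIPIcs*, pages 125:1–125:14, 2018. Journal version in *Inf. Comput.*, 282, 2022. Our comparisons refer to arXiv:1803.01914.

[4] S. Ginsburg and E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.*, 16(2):285–296, 1966.

[5] F. Grunewald and D. Segal. On the integer solutions of quadratic equations. *J. Reine Angew. Math.*, 569:13–45, 2004.

[6] T. A. Henzinger, P. W. Kopke, A. Puri, and P. Varaiya. What's decidable about hybrid automata? *J. Comput. Syst. Sci.*, 57(1):94–124, 1998.

[7] T. A. Henzinger, Z. Manna, and A. Pnueli. What good are digital clocks? In *ICALP*, volume 623 of *LNCS*, pages 545–558, 1992.

[8] K. G. Larsen and J. I. Rasmussen. Optimal reachability for multi-priced timed automata. *Theoret. Comput. Sci.*, 390(2–3):197–213, 2008.

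[9] Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.

[10] R. Parikh. On context-free languages. *J. ACM*, 13(4):570–581, 1966.

[11] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.*, 4(2):177–192, 1970.

[12] A. Scoones, M. Shirmohammadi, and J. Worrell. Reachability for multi-priced timed automata with positive and negative rates. In *CSL*, volume 326 of *LIPIcs*, article 18, 2025. arXiv:2407.18131.

[13] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.

[14] S. A. Vavasis. Quadratic programming is in NP. *Inform. Process. Lett.*, 36(2):73–77, 1990.
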